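\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\fS}{\mathfrak{S}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Symmetric Matrices, Orthonormal Eigenbases, and\\ a Square Root Nodal Domain Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nodal domain theorem for symmetric matrices, due to Mohammadian and to Ge and Liu, bounds the number of strong nodal domains of an eigenfunction by $k+r-1$, where $k$ is the index and $r$ the multiplicity of the eigenvalue. We prove that every eigenspace of every symmetric matrix has an orthonormal basis all of whose members have at most $k+C\sqrt{(k-1)r}$ strong nodal domains, where $C$ is an absolute constant. We also prove a matching lower bound: for all $k$ and $r$, the optimal excess over Courant's bound $k$ is $\min\{r-1,\sqrt{(k-1)r}\}$ up to absolute constants. For the second eigenvalue of a generalized Laplacian, the optimal bound is asymptotic to $\sqrt{2r}$.
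\end{abstract}

\section{Introduction}
By a classical theorem of Courant \cite{Courant23}, the $k$-th eigenfunction of a vibrating membrane has at most $k$ nodal domains. On a graph, eigenfunctions may vanish at vertices, and this brings the multiplicity of the eigenvalue into the estimate. Davies, Gladwell, Leydold, and Stadler \cite{DGLS01} treated \emph{generalized Laplacians}, the symmetric matrices without positive entries off the diagonal. They showed that the number $\fS(f)$ of strong nodal domains of an eigenfunction $f$ satisfies
\begin{equation}\label{eq:classical}
\fS(f)\leq k+r-1,
\end{equation}
where $k$ is the index and $r$ the multiplicity of the eigenvalue. Mohammadian \cite{Mohammadian16} and Ge and Liu \cite{GL23} extended \eqref{eq:classical} to all symmetric matrices. The main theorem of Ge and Liu \cite[Theorem 4.1]{GL23} also bounds the number of weak nodal domains, and gives $\fS(f)\leq k$ when $f$ has minimal support. Hence every eigenspace has a basis obeying Courant's bound, but in general this basis is not orthogonal.

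For an arbitrary eigenfunction, the term $r-1$ in \eqref{eq:classical} is necessary, as Friedman's example of the star shows \cite{Friedman93}. Known refinements use further information. Lin, Lippner, Mangoubi, and Yau \cite{LLMY10} removed $r$ for generalized Laplacians on graphs of bounded degree and on $3$-connected graphs of bounded genus. Recently J.~C.-H.~Lin \cite{Lin26} showed that $r$ may be replaced by the number of connected components of the support of $f$.

When an eigenvalue is multiple we are free to choose its eigenfunctions, and we usually want them orthonormal. Gladwell and Zhu \cite{GZ02} proved that a generalized Laplacian has orthonormal eigenfunctions $f_1,\ldots,f_n$ with $\fS(f_j)\leq j$. McKenzie and Urschel \cite{MU24} proved a version of this for symmetric matrices. For the last function in an eigenspace, this estimate is again $k+r-1$. Urschel \cite{Urschel18}, McKenzie and Urschel \cite{MU24}, and Friedman, Ling, and Saha \cite{FLS26} also studied a different count, in which signs are first assigned to the zeros. The paper \cite{FLS26} moreover contains an improvement of the Gladwell--Zhu estimate in special cases of high multiplicity, which its authors describe as minor. We know of no earlier bound for a whole orthonormal eigenbasis that holds on all graphs and is sublinear in $r$.

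In this paper, we determine how much orthogonality costs. We prove that every eigenspace of an arbitrary symmetric matrix has an orthonormal basis whose members all satisfy
\[\fS(f)\leq k+2000\sqrt{(k-1)r}\]
(Theorem \ref{thm:main}). For every $k$ and $r$, the better of this estimate and \eqref{eq:classical} is optimal up to an absolute factor in the excess over $k$, already for generalized Laplacians on complete bipartite graphs (Theorem \ref{thm:lower} and Corollary \ref{cor:optimal}). For the second eigenvalue of a generalized Laplacian we find the sharp constant: the optimal bound is $\sqrt{2r}+O(r^{1/3})$ (Theorem \ref{thm:second}). We do not determine the sharp constant in the other cases.

The problem is close to that of finding a sparse orthonormal basis in a subspace of small codimension. Cheon and Shader \cite{CS00} minimized the \emph{total} number of nonzero entries of an orthogonal matrix with a full column, and found the Haar matrix to be extremal. The Haar matrix has a second full column, however, and we have to control every vector. We first cut the eigenvalue problem into pieces of exactly equal weight, using the solution of the Kadison--Singer problem by Marcus, Spielman, and Srivastava \cite{MSS15} in the form given by Kyng, Luh, and Song \cite{KLS20}. Then we take functions supported on two pieces each, and make them orthogonal by adding local eigenfunctions. The lower bound comes from counting transcendence degrees.

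Section \ref{sec:pre} fixes the notation and states the results that we quote. Section \ref{sec:blocks} decomposes an eigenspace along its common zeros. The main theorem is proved in Section \ref{sec:upper}, and the second eigenvalue is treated in Section \ref{sec:second}. Section \ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:pre}
Let $M$ be a real symmetric matrix with rows and columns indexed by a finite set $V$. Its induced signed graph is $\Gamma=(G,\sigma)$, where the edges of $G=(V,E)$ are the pairs $x\neq y$ with $M_{xy}\neq0$, and $\sigma_{xy}=-M_{xy}/|M_{xy}|$. An eigenvalue has \emph{index} $k$ if exactly $k-1$ eigenvalues, counted with multiplicity, are smaller.

For $f\in\R^V$ we write $\supp f=\{x:f(x)\neq0\}$. The support of a subspace is the union of the supports of its elements. The span of a set $X$ is denoted by $\langle X\rangle$, and $P_K$ is the orthogonal projection onto a subspace $K$. The symbol $\preceq$ denotes the semidefinite order.

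\begin{definition}[\cite{Mohammadian16,GL23}]
The \emph{strong nodal domains} of $f\in\R^V$ are the connected components of the graph on $\supp f$ whose edges are those $\{x,y\}\in E$ with $f(x)\sigma_{xy}f(y)>0$. Their number is denoted by $\fS(f)$.
\end{definition}

We use the following parts of the theorem of Ge and Liu. The second assertion is their bound on weak nodal domains, which agree with the strong ones when there are no zeros.

\begin{theorem}[{\cite[Theorem 4.1]{GL23}}]\label{thm:GL}
Let $f$ be an eigenfunction of $M$ for an eigenvalue of index $k$ and multiplicity $r$. Then $\fS(f)\leq k+r-1$. If $G$ is connected and $f$ has no zeros, then $\fS(f)\leq k$.
\end{theorem}

Our other tool is the main theorem of Kyng, Luh, and Song.

\begin{theorem}[\cite{KLS20}]\label{thm:KLS}
Let $w_1,\ldots,w_n$ be vectors in a Euclidean space, and let $\xi_1,\ldots,\xi_n$ be independent real random variables with finite support. Then there are values $\varepsilon_i$ in the support of $\xi_i$ such that
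\[\Big\|\sum_i(\varepsilon_i-\mathbb{E}\xi_i)\,w_iw_i^\top\Big\|\leq4\,\Big\|\sum_i\operatorname{Var}(\xi_i)\,|w_i|^2\,w_iw_i^\top\Big\|^{1/2}.\]
\end{theorem}

The next lemma allows us to remove accidental zeros.

\begin{lemma}\label{lemma:rotation}
Let $N_1,\ldots,N_L\subseteq\R^V$ be mutually orthogonal subspaces of dimension at least $2$, and let $\mathcal F\subset\R^V$ be finite. There is an orthogonal map $R$ that preserves each $N_x$, fixes every vector orthogonal to all of them, and satisfies
\[\supp Rf\supseteq\supp N_x\quad\text{whenever } f\in\mathcal F \text{ and } f\not\perp N_x.\]
\end{lemma}
\begin{proof}
Let $R$ range over the connected analytic manifold $\prod_x SO(N_x)$. Fix $f\not\perp N_x$ and $z\in\supp N_x$. When only the $x$-th factor varies, the $N_x$-component of $Rf$ runs over a sphere of positive radius, on which evaluation at $z$ is not constant. So the analytic function $R\mapsto(Rf)(z)$ vanishes only on a null set. There are finitely many triples $(f,x,z)$.
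\end{proof}

\section{Blocks of an eigenspace}\label{sec:blocks}
Throughout this section, $\lambda$ is an eigenvalue of $M$ with index $k$, multiplicity $r$, and eigenspace $\cE$. We call the vertex sets $C_1,\ldots,C_q$ of the components of the subgraph induced on $\supp\cE$ the \emph{blocks} of $\cE$. This decomposition is also the starting point in \cite{MU24}. We put
\[\cE_i=\{f\mathbf 1_{C_i}:f\in\cE\},\qquad \tE=\bigoplus_{i=1}^q\cE_i\supseteq\cE,\qquad m=\dim\tE,\qquad p=m-r.\]
For $J\subseteq\{1,\ldots,q\}$ we write $C_J=\bigcup_{i\in J}C_i$ and $\cE_J=\bigoplus_{i\in J}\cE_i$.

Since $\supp\cE_i=C_i$, the space $\cE_i$ has an orthonormal basis of functions with support exactly $C_i$. This is clear if $\dim\cE_i=1$, and follows from Lemma \ref{lemma:rotation} otherwise. We fix such bases and denote their union by $\mathcal B$.

\subsection{Counting nodal domains by blocks}
Let $\nu_i$ be the number of negative eigenvalues of the principal submatrix $A_i$ of $M-\lambda I$ on $C_i$. The following lemma is a variant of arguments in \cite{LLMY10,Lin26}.

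\begin{lemma}\label{lemma:count}
We have $\cE_i\subseteq\ker A_i$ and $p+\sum_i\nu_i\leq k-1$. If $f\in\cE$ and $\supp f=C_J$, then
\[\fS(f)\leq k-1-p+|J|.\]
\end{lemma}
\begin{proof}
The functions in $\cE$ vanish outside the blocks, and no edge joins two blocks. This gives $\cE_i\subseteq\ker A_i$. Add to $\tE$ the negative spectral subspaces of all the $A_i$, extended by zero. The result is a space of dimension $p+r+\sum_i\nu_i$ on which the quadratic form of $M-\lambda I$ is non-positive. By the min-max principle its dimension is at most $k-1+r$, which proves the second assertion.

If $\supp f=C_J$, then for each $i\in J$ the restriction of $f$ to $C_i$ is a null vector of $A_i$ without zeros. By Theorem \ref{thm:GL} it has at most $\nu_i+1$ strong nodal domains. Summing over $i\in J$ gives the last assertion.
\end{proof}

The hypothesis $\supp f=C_J$ matters, because zeros inside a block can break it into many domains. We next introduce a class of subspaces for which such zeros can be avoided.

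\subsection{Subspaces that fill their blocks}
Assume that $p\geq1$. Fix a linear map $B:\tE\to\R^p$ with $BB^\top=I$ and $\ker B=\cE$. The \emph{weight} of a subspace $K\subseteq\tE$ is the $p\times p$ matrix
\[W(K)=BP_KB^\top=\sum_e(Be)(Be)^\top,\]
where $e$ runs over any orthonormal basis of $K$. Weights add over orthogonal sums, and $W(\tE)=I$. Moreover, $W(K)\succ0$ if and only if $BK=\R^p$.

\begin{definition}
A subspace $K$ \emph{fills} the set $J\subseteq\{1,\ldots,q\}$ if
\[K\subseteq\cE_J,\qquad W(K)\succ0,\qquad\text{and}\qquad\supp(K\cap\cE)=C_J.\]
\end{definition}

\begin{lemma}\label{lemma:fill}
The following statements hold.
\begin{itemize}
\item[(i)] There is a set $J_0$ with $|J_0|\leq2p$ such that $\cE_{J_0}$ fills $J_0$.
\item[(ii)] If $K$ fills $J$ and $Y\subseteq\mathcal B$ is orthogonal to $K$, then $K\oplus\langle Y\rangle$ fills a set of size at most $|J|+|Y|$.
\item[(iii)] Suppose that $K$ fills $J$, that $\dim K\geq2p+2$, and that $W(K)=W_1+W_2$ with $W_1,W_2\succ0$. Then there is an orthogonal decomposition $K=K_1\oplus K_2$ in which each $K_j$ fills $J$, has weight $W_j$, and has dimension at least $\lfloor\frac12\dim K\rfloor$.
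\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose $J'$ with $|J'|\leq p$ and $B\cE_{J'}=\R^p$. Then choose $J''$, disjoint from $J'$, with $|J''|\leq p$ and $B\cE_{J''}=\sum_{i\notin J'}B\cE_i$. Put $J_0=J'\cup J''$.

For $z\in C_{J''}$, take $g\in\cE_{J''}$ with $g(z)\neq0$, and $h\in\cE_{J'}$ with $Bh=-Bg$. For $z\in C_{J'}$, take $f\in\cE$ with $f(z)\neq0$ and put $g=f\mathbf 1_{C_{J'}}$. Then $-Bg=B(f-g)$ equals $Bh$ for some $h\in\cE_{J''}$. In both cases $g+h$ lies in $\cE_{J_0}\cap\cE$ and does not vanish at $z$.

(ii) Add to $J$ the indices of the blocks that support an element of $Y$. If $e\in Y\cap\cE_i$ and $i\notin J$, take $h\in K$ with $Bh=-Be$. Then $e+h\in\cE$, and this function agrees with $e$ on $C_i$. So it has no zeros there.

(iii) Write $\dim K=n_1+n_2$ with $n_1,n_2\geq\lfloor\frac12\dim K\rfloor\geq p+1$. Let $B_j$ be a $p\times n_j$ matrix with $B_jB_j^\top=W_j$. Two matrices $B',B''$ of the same size with $B'B'^\top=B''B''^\top$ differ by an orthogonal factor on the right. Hence $(B_1\ B_2)$ is the matrix of $B|_K$ in some orthonormal basis of $K$. This gives an orthogonal decomposition $K=K_1'\oplus K_2'$ with dimensions $n_j$ and weights $W_j$.

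As $n_j>p$, there are nonzero functions $g_j\in K_j'\cap\cE$. Apply Lemma \ref{lemma:rotation} to the single space $K\cap\cE$ and to $\{g_1,g_2\}$. The resulting map $R$ preserves $K$ and satisfies $BR=B$. Thus $K_j=RK_j'$ has weight $W_j$, and it contains the eigenfunction $Rg_j$, whose support is $C_J$.
\end{proof}

\section{The nodal domain theorem for orthonormal eigenbases}\label{sec:upper}
We now come to the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a real symmetric matrix, and let $\lambda$ be an eigenvalue of index $k$ and multiplicity $r$. Then the eigenspace of $\lambda$ has an orthonormal basis $f_k,\ldots,f_{k+r-1}$ such that
\[\fS(f_j)\leq k+\min\big\{r-1,\ 2000\sqrt{(k-1)r}\,\big\}\qquad\text{for all } j=k,\ldots,k+r-1.\]
\end{theorem}

\begin{remark}
There is no hypothesis on the graph, on the signs, or on the zeros. The constant has not been optimized. The estimate is better than the Gladwell--Zhu estimate $\fS(f_j)\leq j$ for all but the first $O(\sqrt{kr})$ of the $r$ functions. We do not claim that our basis also satisfies $\fS(f_j)\leq j$ for those first indices.
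\end{remark}

The proof needs two lemmas from linear algebra. The first says that any family of vectors can be cut into two halves, each carrying at most half of the weight, once a few vectors are set aside. The determinant maximization in its proof is the device behind Lewis's change of density \cite{Lewis78}.

\begin{lemma}\label{lemma:halving}
Let $v_1,\ldots,v_n\in\R^p$, and write $W_S=\sum_{i\in S}v_iv_i^\top$ for $S\subseteq X=\{1,\ldots,n\}$. There is a partition $X=X_1\sqcup X_2\sqcup Y$ with
\[|X_1|=|X_2|,\qquad|Y|\leq16\sqrt{(p+1)n},\qquad W_{X_1}\preceq\tfrac12W_X,\qquad W_{X_2}\preceq\tfrac12W_X.\]
\end{lemma}
\begin{proof}
We may assume that $n\geq1$. Replace $v_i$ by $(v_i,1)\in\R^{p+1}$. The old $W_S$ is a principal submatrix of the new one, whose last diagonal entry is $|S|$. Determinants and inverses below are taken on the span of the new vectors.

Let $\pi\in[0,1]^n$ maximize
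\[\log\det\Sigma-\frac1{72}\sum_i\pi_i^2,\qquad\text{where }\Sigma=\sum_i\pi_iv_iv_i^\top.\]
At the maximum $\Sigma$ is invertible. Put $w_i=\Sigma^{-1/2}v_i$, so that $\sum_i\pi_iw_iw_i^\top=I$. The derivative with respect to $\pi_i$ is $|w_i|^2-\pi_i/36$. Therefore $\pi_i\leq36|w_i|^2$ for every $i$, and $|w_i|^2\leq\pi_i/36$ whenever $\pi_i<1$. The first fact gives $\sum_i\pi_i^2\leq36(p+1)$. By the Cauchy--Schwarz inequality and the second fact, we obtain
\begin{equation}\label{eq:lewis}
\sum_i\pi_i\leq6\sqrt{(p+1)n}\qquad\text{and}\qquad\sum_{i:\,\pi_i<1}|w_i|^2w_iw_i^\top\preceq\frac1{36}I.
\end{equation}

Apply Theorem \ref{thm:KLS} to $\{0,1\}$-valued variables with means $\pi_i$. Their variances are at most $1/4$, and vanish when $\pi_i=1$. By \eqref{eq:lewis} we get a set $Y\supseteq\{i:\pi_i=1\}$ with
\[\tfrac23\Sigma\preceq W_Y\preceq\tfrac43\Sigma.\]
The last diagonal entries show that $|Y|\leq\frac43\sum_i\pi_i\leq8\sqrt{(p+1)n}$.

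Now apply Theorem \ref{thm:KLS} to uniform random signs indexed by $X\setminus Y$. By \eqref{eq:lewis} we get a partition $X\setminus Y=X_1\sqcup X_2$ with
\[\pm(W_{X_1}-W_{X_2})\preceq\tfrac23\Sigma\preceq W_Y.\]
This says that $2W_{X_j}\preceq W_X$ for $j=1,2$. It also gives $\big||X_1|-|X_2|\big|\leq|Y|$. Moving the surplus of the larger set into $Y$ at most doubles $|Y|$ and preserves the inequalities $2W_{X_j}\preceq W_X$.
\end{proof}

The second lemma is an explicit Naimark dilation. It extends an overcomplete system of vectors with two nonzero entries to an orthonormal basis, and keeps the added entries localized.

\begin{lemma}\label{lemma:dilation}
Let $t\geq2$, let $u\in\R^t$ be a unit vector with positive entries, and put $N=\binom{t-1}2$. There are vectors $\psi_{\alpha\beta}\in\R^N$ such that the pairs
\[(u_\alpha e_\beta-u_\beta e_\alpha,\ \psi_{\alpha\beta}),\qquad1\leq\alpha<\beta\leq t,\]
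form an orthonormal basis of $u^\perp\oplus\R^N$. The support of each $\psi_{\alpha\beta}$ is covered by nine intervals of at most $t^{2/3}$ consecutive integers.
\end{lemma}
\begin{proof}
Let $\bar e_\alpha=e_\alpha-u_\alpha u$ be the projection of the standard basis vector $e_\alpha$ onto $u^\perp$. The orthonormal basis $\{e_\alpha\wedge e_\beta\}_{\alpha<\beta}$ of $\Lambda^2\R^t=(u\wedge u^\perp)\oplus\Lambda^2u^\perp$ decomposes as
\[e_\alpha\wedge e_\beta=u\wedge(u_\alpha e_\beta-u_\beta e_\alpha)+\bar e_\alpha\wedge\bar e_\beta.\]
The map $w\mapsto u\wedge w$ is an isometry on $u^\perp$. So we may take for $\psi_{\alpha\beta}$ the coordinates of $\bar e_\alpha\wedge\bar e_\beta$ in any orthonormal basis of $\Lambda^2u^\perp$. It remains to choose this basis.

Let $b=\lceil t^{1/3}\rceil$. For $j=0,1,2,3$, call the nonempty sets $((a-1)b^j,ab^j]\cap\{1,\ldots,t\}$, $a\geq1$, the segments of level $j$. To a segment $S$ of level $j\geq1$ attach the orthogonal complement $T_S$ of $u\mathbf 1_S$ in the span of the vectors $u\mathbf 1_{S'}$, where $S'\subseteq S$ has level $j-1$. These spaces are mutually orthogonal, have dimension at most $b-1<t^{1/3}$, and sum to $u^\perp$. Since $T_S$ is supported in $S$, each $\bar e_\alpha$ lies in the sum of three of them.

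It follows that $\Lambda^2u^\perp$ is the orthogonal sum of the spaces $T_S\wedge T_{S'}$ over unordered pairs of segments, where $S=S'$ is allowed. Each summand has dimension at most $t^{2/3}$, and $\bar e_\alpha\wedge\bar e_\beta$ lies in the sum of at most nine of them. List orthonormal bases of the summands one after another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound $k+r-1$ holds for every eigenfunction by Theorem \ref{thm:GL}. We use the notation of Section \ref{sec:blocks}, and recall that $p\leq k-1$. If $p=0$, then $\mathcal B$ is an orthonormal basis of $\cE$, and its members have at most $k$ strong nodal domains by Lemma \ref{lemma:count}. If $p\geq1$ and $m<4p$, then $r<3(k-1)$, so $r-1\leq\sqrt{3(k-1)r}$ and any orthonormal basis will do.

Assume from now on that $p\geq1$ and $m\geq4p$. Let $L=2^d$ be the largest power of two with $4pL^2\leq m$. Then
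\begin{equation}\label{eq:L}
4pL\leq m/L<4\sqrt{pm}.
\end{equation}

\textbf{Step 1: Pieces of equal weight.} We claim that there is an orthogonal decomposition $\tE=H_1\oplus\cdots\oplus H_L$ in which every $H_x$ fills some set $J_x$, and
\begin{equation}\label{eq:pieces}
W(H_x)=L^{-1}I,\qquad\dim H_x\geq4pL,\qquad|J_x|\leq83\sqrt{pm}.
\end{equation}
We construct inductively, for $i=0,\ldots,d$, an orthogonal decomposition of $\tE$ into $2^i$ spaces of the form $H=K\oplus\langle X\rangle$. Here $X\subseteq\mathcal B$ is orthogonal to $K$, the space $K$ fills some set $J$, and
\begin{gather*}
W(H)=2^{-i}I,\qquad\dim H\geq\lfloor2^{-i}m\rfloor,\qquad|X|\leq2^{-i}m,\\
|J|\leq2p+\sum_{j=0}^{i-1}16\sqrt{(p+1)2^{-j}m}.
\end{gather*}
For $i=0$, take $K=\cE_{J_0}$ from Lemma \ref{lemma:fill}(i), and let $X$ consist of the elements of $\mathcal B$ in the remaining blocks.

Suppose that $H=K\oplus\langle X\rangle$ occurs at stage $i<d$. Note that $2^{-i}m\geq2m/L\geq8p$. Lemma \ref{lemma:halving}, applied to the vectors $Be$ with $e\in X$, gives a partition $X=X_1\sqcup X_2\sqcup Y$. As long as $|Y|<2p+2$ and $Y\neq X$, move one element from each of $X_1$ and $X_2$ into $Y$. Afterwards we still have $|Y|\leq16\sqrt{(p+1)2^{-i}m}$, since this bound exceeds $2p+3$.

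The space $K'=K\oplus\langle Y\rangle$ has dimension at least $2p+2$, because either $|Y|\geq2p+2$ or $K'=H$. By Lemma \ref{lemma:fill}(ii) it fills a set of size at most $|J|+|Y|$. The matrices
\[W_j=\tfrac12W(H)-W(\langle X_j\rangle)\succeq\tfrac12W(K)\succ0,\qquad j=1,2,\]
add up to $W(K')$. Split $K'=K_1\oplus K_2$ by Lemma \ref{lemma:fill}(iii), and replace $H$ by the two spaces $K_j\oplus\langle X_j\rangle$. Each of them has weight $\frac12W(H)$. Since $|X_1|=|X_2|$, each has dimension at least $\lfloor\frac12\dim H\rfloor$, and $|X_j|\leq\frac12|X|$. This completes the induction.

By Lemma \ref{lemma:fill}(ii) and \eqref{eq:L}, every space at stage $d$ fills a set of size at most
\[2p+16(2+\sqrt2)\sqrt{2pm}+m/L\leq(1+78+4)\sqrt{pm}.\]
Together with \eqref{eq:L}, this proves \eqref{eq:pieces}.

\textbf{Step 2: A basis whose members meet few pieces.} Put $t=2L$ and $N_x=H_x\cap\cE$. By \eqref{eq:pieces}, the map $\rho_x=\sqrt L\,P_{H_x}B^\top$ is an isometry of $\R^p$ onto the orthogonal complement of $N_x$ in $H_x$, and $B\rho_x=L^{-1/2}I$. Moreover,
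\[\dim N_x\geq4pL-p\geq(t+1)p.\]
So we can choose isometries $\theta_x,\kappa_{x,1},\ldots,\kappa_{x,t}:\R^p\to N_x$ with mutually orthogonal ranges.

Enumerate the $t$ maps $(\rho_x\pm\theta_x)/\sqrt2$ as $\iota_1,\ldots,\iota_t$. They are isometries with mutually orthogonal ranges, and $B\iota_\alpha=t^{-1/2}I$. List the maps $\kappa_{x,j}$ in lexicographic order, and call the first $N=\binom{t-1}2\leq Lt$ of them $\kappa_1,\ldots,\kappa_N$. Let $N_x'$ be the part of $N_x$ orthogonal to the ranges of $\theta_x,\kappa_1,\ldots,\kappa_N$.

The ranges of the $\iota_\alpha$, the ranges of the $\kappa_\nu$, and the spaces $N_x'$ form an orthogonal decomposition of $\tE$. The summands of the last two kinds lie in $\cE$, while $\sum_\alpha\iota_\alpha\xi_\alpha$ lies in $\cE$ if and only if $\sum_\alpha\xi_\alpha=0$. Apply Lemma \ref{lemma:dilation} with $u=t^{-1/2}(1,\ldots,1)$. It shows that the functions
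\begin{equation}\label{eq:pair}
t^{-1/2}(\iota_\beta-\iota_\alpha)e_l+\sum_{\nu=1}^N\psi_{\alpha\beta}(\nu)\,\kappa_\nu e_l,\qquad1\leq\alpha<\beta\leq t,\quad1\leq l\leq p,
\end{equation}
together with orthonormal bases of the spaces $N_x'$, form an orthonormal basis $\mathcal F$ of $\cE$.

For $f\in\mathcal F$ let $\Pi(f)=\{x:f\not\perp H_x\}$. An interval of at most $t$ consecutive indices $\nu$ involves at most two pieces. Hence $|\Pi(f)|\leq2+9\cdot2=20$.

We also have $f\not\perp N_x$ for every $x\in\Pi(f)$. Indeed, if $f$ is given by \eqref{eq:pair} and at least one of $\iota_\alpha,\iota_\beta$ maps into $H_x$, then $f$ has a nonzero component along $\theta_xe_l$. In all other cases the $H_x$-component of $f$ lies in $N_x$.

\textbf{Step 3: Removing the zeros inside the blocks.} Apply Lemma \ref{lemma:rotation} to $N_1,\ldots,N_L$ and $\mathcal F$. The resulting map $R$ preserves $\cE$ and each $H_x$, so $R\mathcal F$ is an orthonormal basis of $\cE$. Let $f\in\mathcal F$ and $J=\bigcup_{x\in\Pi(f)}J_x$. Since $H_x$ fills $J_x$, we have $\supp H_x=\supp N_x=C_{J_x}$. It follows that $\supp Rf=C_J$. Finally, $m\geq4p$ implies $m\leq\frac43r$, and Lemma \ref{lemma:count} yields
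\[\fS(Rf)\leq k+20\cdot83\sqrt{pm}\leq k+2000\sqrt{(k-1)r}.\qedhere\]
\end{proof}

\section{The second eigenvalue of a generalized Laplacian}\label{sec:second}
We begin with the simplest instance of Lemma \ref{lemma:dilation}.

\begin{example}\label{ex:star}
The second Laplacian eigenvalue of the star with $m\geq2$ leaves has multiplicity $m-1$. Its eigenfunctions vanish at the center and sum to zero, and $\fS(f)=|\supp f|$. The orthogonal basis with values
\[(1,-1,0,\ldots,0),\quad(1,1,-2,0,\ldots,0),\quad\ldots,\quad(1,\ldots,1,1-m)\]
on the leaves attains the Gladwell--Zhu bound, and its last member has $m$ domains.

Now let $m=3a$ with $a\geq2$, and divide the leaves into three equal parts with normalized indicator functions $\iota_1,\iota_2,\iota_3$. Let $\kappa$ be a unit eigenfunction supported on two leaves of the first part. Then
\[\iota_2-\iota_1+\kappa,\qquad\iota_3-\iota_2+\kappa,\qquad\iota_1-\iota_3+\kappa\]
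are mutually orthogonal eigenfunctions. They extend to an orthogonal basis by functions supported in single parts, and no member of this basis has more than $2a+2$ domains.
\end{example}

Using as many parts as possible gives the sharp constant.

\begin{theorem}\label{thm:second}
Let $M$ be a generalized Laplacian with an eigenvalue of index $2$ and multiplicity $r$. Then its eigenspace has an orthonormal basis whose members satisfy
\[\fS(f)\leq\sqrt{2r}+O(r^{1/3}),\]
with an absolute implied constant. For the Laplacian of the star with $r+1$ leaves, every orthonormal basis of this eigenspace has a member with $\fS(f)\geq\sqrt{2r+2}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:count} we have $p\leq1$. If $p=0$, then the basis $\mathcal B$ satisfies $\fS\leq2$. Let $p=1$. Then every $A_i$ is positive semidefinite, so $\dim\cE_i=1$ by the Perron--Frobenius theorem. In the coordinates given by $\mathcal B$, the eigenspace is a hyperplane $w^\perp\subset\R^m$ with $|w|=1$ and $m=r+1$. By Lemma \ref{lemma:count}, $\fS(f)$ is at most the number of nonzero coordinates of $f$.

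An element of $\mathcal B$ on which $w$ vanishes is itself an eigenfunction and can be split off. So it suffices to treat the case that $w$ has no zero entry, and to prove the bound $\sqrt{2m}+O(m^{1/3})$ for large $m$.

Put $t=\lfloor\sqrt{2m}-m^{1/6}\rfloor$ and $h=\lceil m^{1/3}\rceil$. Divide the coordinates into $t$ parts $P_\alpha$ of size $\lfloor m/t\rfloor$ or $\lceil m/t\rceil$, and divide each part into cells of size between $h$ and $2h$. A cell $D$ supports $|D|-1$ orthonormal vectors in $w^\perp$. For large $m$, the total number of these vectors is at least
\[m-m^{2/3}\geq t^2/2\geq N=\binom{t-1}2.\]
List them cell by cell, and call the first $N$ of them $\kappa_1,\ldots,\kappa_N$.

Let $u_\alpha=|w\mathbf 1_{P_\alpha}|$ and $\iota_\alpha=w\mathbf 1_{P_\alpha}/u_\alpha$. By Lemma \ref{lemma:dilation}, the vectors
\[u_\alpha\iota_\beta-u_\beta\iota_\alpha+\sum_\nu\psi_{\alpha\beta}(\nu)\kappa_\nu,\qquad\alpha<\beta,\]
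form an orthonormal basis of the intersection of $w^\perp$ with the span of all $\iota_\alpha$ and $\kappa_\nu$. Each $\iota_\alpha$ and each $\kappa_\nu$ is supported in one part, so this system extends to an orthonormal basis of $w^\perp$ by vectors supported in single parts. Since $t^{2/3}=O(h)$, each sum over $\nu$ involves a bounded number of cells. Hence every basis vector has at most $2\lceil m/t\rceil+O(h)=\sqrt{2m}+O(m^{1/3})$ nonzero coordinates.

For the star, let $\mathcal F$ be an orthonormal basis of the eigenspace whose supports have size at most $s$. For distinct leaves $x,y$ we have $\sum_{f\in\mathcal F}f(x)f(y)=-1/(r+1)$. So some $f\in\mathcal F$ has opposite signs at $x$ and $y$. A single function does this for at most $s^2/4$ pairs. Therefore $rs^2/4\geq\binom{r+1}2$, that is, $s^2\geq2r+2$.
\end{proof}

\section{Lower bounds for orthonormal eigenbases}\label{sec:lower}
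In this section we show that Theorem \ref{thm:main} has the right order for all $k$ and $r$.

\begin{theorem}\label{thm:lower}
For all $k\geq2$ and $r\geq1$ there is a generalized Laplacian on the complete bipartite graph $K_{k-1,\,k+r-1}$ that has an eigenvalue of index $k$ and multiplicity $r$ with the following property. Every orthonormal basis of the eigenspace has a member $f$ with
\[\fS(f)\geq\max\Big\{k+\min\Big\{k-1,\frac{r-1}2\Big\},\ \frac15\sqrt{(k-1)(k+r-1)}\Big\}.\]
\end{theorem}

Put $p=k-1$ and $m=p+r$. In this section, $B$ denotes a $p\times m$ matrix whose entries are positive and algebraically independent over $\mathbb Q$. Let
\begin{equation}\label{eq:bip}
M=-\begin{pmatrix}0&B\\B^\top&0\end{pmatrix}.
\end{equation}
Since $B$ has rank $p$, the matrix $M$ has $p$ negative eigenvalues, and its kernel is $\{0\}\oplus\ker B$. Thus the eigenvalue $0$ has index $k$ and multiplicity $r$. Its eigenfunctions are supported on an independent set, so $\fS(f)=|\supp f|$.

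Let $F$ be an $m\times r$ matrix whose columns $f_1,\ldots,f_r$ form an orthonormal basis of $\ker B$. Write $S_j=\supp f_j$ and $s=\max_j|S_j|$. All $p\times p$ minors of $B$ are nonzero, so a nonzero vector in $\ker B$ has at least $p+1$ nonzero entries. Consequently $s>p$, and any $r$ rows of $F$ are linearly independent. Theorem \ref{thm:lower} follows from the next two lemmas.

\begin{lemma}\label{lemma:small}
We have $s\geq k+\min\{k-1,(r-1)/2\}$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the space of real $m\times r$ matrices whose $j$-th column is supported in $S_j$ for each $j$. Define $\Psi(D)=F^\top D+D^\top F$ for $D\in\mathcal D$. We bound the nullity and the rank of $\Psi$ from below.

Let $Z$ be any real $p\times m$ matrix. The entries of $B$ are algebraically independent and the characteristic is zero. So there is a derivation $\partial:\mathbb Q(B,F)\to\R$ with $\partial B=Z$ entrywise. The matrix $D=\partial F$ lies in $\mathcal D$. Differentiating $F^\top F=I$ and $BF=0$ gives $\Psi(D)=0$ and $BD=-ZF$. Every $p\times r$ matrix has the form $-ZF$, so $\dim\ker\Psi\geq pr$.

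Next, let $\mathcal R_j\subseteq\R^r$ be the span of the rows of $F$ indexed by $S_j$. It has dimension $r_j=\min\{|S_j|,r\}$ and contains $e_j=F^\top f_j$. As $D$ runs over $\mathcal D$, the product $F^\top D$ runs over all matrices whose $j$-th column lies in $\mathcal R_j$ for each $j$. Let $\mathcal A$ be the space of skew-symmetric matrices among these. Then $\rank\Psi=\sum_jr_j-\dim\mathcal A$. Put
\[\mathcal R_j^+=\{v\in\mathcal R_j:v_1=\cdots=v_j=0\},\qquad\mathcal R_j^-=\{v\in\mathcal R_j:v_j=\cdots=v_r=0\}.\]
In a skew-symmetric matrix, the first $j$ entries of the $j$-th column are determined by the preceding columns. Hence $\dim\mathcal A\leq\sum_j\dim\mathcal R_j^+$. Reading the columns in reverse order gives $\dim\mathcal A\leq\sum_j\dim\mathcal R_j^-$. The sum $\mathcal R_j^++\mathcal R_j^-+\R e_j\subseteq\mathcal R_j$ is direct, so $2\dim\mathcal A\leq\sum_j(r_j-1)$.

Altogether, we obtain
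\[\sum_j|S_j|=\dim\mathcal D\geq pr+\frac12\sum_j(r_j+1).\]
Thus $|S_j|\geq p+(r_j+1)/2$ for some $j$. If $r_j=r$, this reads $|S_j|\geq k+(r-1)/2$. Otherwise $r_j=|S_j|$, and it reads $|S_j|\geq2k-1$.
\end{proof}

\begin{lemma}\label{lemma:large}
We have $s^2\geq pm/20$.
\end{lemma}
\begin{proof}
If $4s>m$, then $s^2>m^2/16\geq pm/16$. So assume that $4s\leq m$. For $x,y\in\{1,\ldots,m\}$, let $b_x$ be the $x$-th column of $B$, and put
\[T_x=\{j:x\in S_j\},\qquad d_x=|T_x|,\qquad c_{xy}=|T_x\cap T_y|.\]
Then $\sum_xd_x\leq ms$ and $\sum_yc_{xy}\leq sd_x$. Let $X$ consist of $4s$ indices with the smallest values of $d_x$, so that $\sum_{x\in X}d_x\leq s|X|$. Let $B_X$ be the matrix with columns $b_x$, $x\in X$. For $y\notin X$ define
\[U_y=\big\{\xi\in\R^p:B_X^\top\xi\in\langle f_j|_X:j\in T_y\rangle\big\},\qquad\delta_y=\dim U_y.\]
We estimate $\sum_{y\notin X}\delta_y$ from both sides.

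Put $Q=(BB^\top)^{-1}$. Let $\mathbb K$ be the field generated by the entries of $Q$, the entries of $B_X$, and the numbers $f_j(x)$ with $x\in X$. Its transcendence degree over $\mathbb Q$ is at most
\[p^2+\sum_{x\in X}(p+d_x)\leq s^2+2s|X|=9s^2.\]
Since $FF^\top=I-B^\top QB$, for $y\notin X$ we have
\[B_X^\top Qb_y=-\sum_{j\in T_y}f_j(y)\,f_j|_X.\]
Thus $Qb_y\in U_y$. The space $U_y$ is defined by linear algebra over $\mathbb K$, so it has a basis with entries in $\mathbb K$. Adjoining the entries of $b_y$ to $\mathbb K$ therefore raises the transcendence degree by at most $\delta_y$. As the $pm$ entries of $B$ are algebraically independent, it follows that
\begin{equation}\label{eq:below}
pm\leq9s^2+\sum_{y\notin X}\delta_y.
\end{equation}

For the other direction, fix $y\notin X$. Let $\Xi$ be a $p\times\delta_y$ matrix whose columns form a basis of $U_y$. By the definition of $U_y$, there are vectors $\vartheta_j\in\R^{\delta_y}$, $j\in T_y$, with
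\[\Xi^\top b_x=\sum_{j\in T_x\cap T_y}f_j(x)\,\vartheta_j\qquad\text{for all }x\in X.\]
These equations determine $\delta_y$ entries of $b_x$ rationally from the other $p-\delta_y$ entries, the $c_{xy}$ numbers $f_j(x)$ on the right, and the entries of $\Xi$ and of the $\vartheta_j$. The latter entries do not depend on $x$, and there are $\delta_y(p+d_y)$ of them. The $p|X|$ entries of $B_X$ are algebraically independent, so
\[p|X|\leq\delta_y(p+d_y)+\sum_{x\in X}(p-\delta_y+c_{xy}).\]
Since $\delta_y\leq p$, this gives $\delta_y|X|\leq p(p+d_y)+\sum_{x\in X}c_{xy}$. Summing over $y\notin X$ and dividing by $|X|=4s$, we obtain
\begin{equation}\label{eq:above}
\sum_{y\notin X}\delta_y\leq\frac{pm(p+s)}{4s}+s^2\leq\frac{pm}2+s^2.
\end{equation}
Combining \eqref{eq:below} and \eqref{eq:above} yields $pm\leq20s^2$.
\end{proof}

Let $\fS^*(k,r)$ be the least integer $s$ with the following property: for every real symmetric matrix, every eigenspace of index $k$ and dimension $r$ has an orthonormal basis whose members all have at most $s$ strong nodal domains.

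\begin{corollary}\label{cor:optimal}
For all $k,r\geq1$, we have
\[k+\frac{\mu}{20}\leq\fS^*(k,r)\leq k+2000\mu,\qquad\text{where }\mu=\min\big\{r-1,\sqrt{(k-1)r}\,\big\}.\]
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:main}. The lower bound is trivial for $k=1$, so let $p=k-1\geq1$. If $r\leq400p$, then $p\geq\sqrt{pr}/20$, and the first estimate of Theorem \ref{thm:lower} suffices. If $r>400p$, then $k\leq2p\leq\sqrt{pr}/10$, and the second estimate gives $\fS^*(k,r)-k\geq\sqrt{pr}/10$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} applies to the matrix \eqref{eq:bip} for any real $B$ of rank $p$. Hence every subspace of codimension $p\geq1$ in $\R^m$ has an orthonormal basis whose vectors have $O(\sqrt{pm})$ nonzero entries each. By Lemma \ref{lemma:large}, this order is optimal for every $p<m$.
\end{remark}

\end{document}
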